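\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb{A}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\II}{\mathscr{I}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\mfG}{\mathfrak{G}}
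\newcommand{\ov}{\overline}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Gtw}{G_{\mathrm{twin}}}
\DeclareMathOperator{\htt}{ht}

\title{Birkhoff decomposition of Kac--Moody groups over rational function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Birkhoff decomposition conjectured by Bardy-Panse, H\'ebert and Rousseau for the twin masure of a split Kac--Moody group over $k(\varpi)$, for every generalised Cartan matrix and every field $k$. For $k$ finite, we show that a Cartan cell meets a transversal slice in a finite set. We express its cardinality, a spherical $R$-polynomial, in terms of Hall--Littlewood functions. It follows that these polynomials satisfy the Kazhdan--Lusztig inversion formula, and that the associated Kazhdan--Lusztig basis consists of the Weyl--Kac characters.
\end{abstract}

\maketitle

\section{Introduction}

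Let $k$ be a field and $\K=k(\varpi)$. A split reductive group over $k[\varpi,\varpi^{-1}]$ acts on two Bruhat--Tits buildings, attached to the places $0$ and $\infty$ of $\K$. Its Birkhoff decomposition says that any two chambers, one in each building, lie in a common twin apartment. Over a finite field, the intersections of Birkhoff cells with Bruhat cells are counted by the $R$-polynomials of affine Kazhdan--Lusztig theory.

For a split minimal Kac--Moody group $G=\mfG(\K)$, the two buildings are replaced by the \emph{masures} $\II_\oplus$ and $\II_\ominus$ of Gaussent and Rousseau \cite{GR08,Rou16}. Their standard apartments $\A_\oplus$ and $\A_\ominus$ are copies of $\A=Y\otimes\R$, where $Y$ is the cocharacter lattice. Two points of a masure need not lie in a common apartment. One writes $x\leq x'$ if some $g\in G$ maps both into the standard apartment, with $gx'-gx$ in the Tits cone $\TT$.

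Muthiah \cite{Mut19} proposed a Kazhdan--Lusztig theory for $G$, which presupposes a Birkhoff decomposition. To provide its foundations, Bardy-Panse, H\'ebert and Rousseau \cite{BHR} studied the subgroup $\Gtw\leqslant G$ generated by the $k[\varpi^{\pm1}]$-points of the torus and of the root groups. A \emph{twin apartment} is a $\Gtw$-translate of $\A_\oplus\sqcup\A_\ominus$. They showed that the unrestricted decomposition already fails for affine $\mathrm{SL}_2$. They conjectured that it holds for local chambers based at a point $x\geq 0$ or $x\leq 0$, and they also formulated a stronger conjecture, a transitivity property involving both masures \cite[\S4.4]{BHR}.

For affine Kac--Moody groups over finite fields, Patnaik \cite{Pat24} obtained a Birkhoff decomposition from Garland's reduction theory, together with a finiteness theorem related to the spherical $R$-polynomials. In general type, H\'ebert and Philippe \cite{HP24} defined $R$-polynomials through a path model, and left their interpretation as cardinalities conjectural. To our knowledge, the conjectures of \cite{BHR} have remained open in indefinite type.

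We prove both conjectures. Call a pair in $\II_\oplus\times\II_\ominus$ \emph{positive} if it is a $\Gtw$-translate of a pair $(z_1,z_2)\in\A_\oplus\times\A_\ominus$ with $z_1+z_2\in\TT$. For instance, the two origins form a positive pair.

\begin{maintheorem}\label{A}
Let the generalised Cartan matrix and the field $k$ be arbitrary. Let $(x_1,x_2)$ be a positive pair, and let $x_1\leq x_1'$ in $\II_\oplus$ and $x_2\leq x_2'$ in $\II_\ominus$. Then $(x_1',x_2')$ is positive. Moreover, any local chamber at $x_1'$ and any local chamber at $x_2'$ lie in a common twin apartment. The same holds with $\TT$ replaced by $-\TT$ and the inequalities reversed.
\end{maintheorem}

Note that the boundary of the Tits cone is allowed. To state the result in terms of double cosets, let $W$ be the Weyl group, and let $V\leqslant\Gtw$ be generated by the root groups $x_\alpha(k\varpi^n)$ with $n<0$, or with $n=0$ and $\alpha>0$. Let $\mathcal{I}\leqslant G$ be the Iwahori subgroup, that is, the stabiliser of the fundamental local chamber (of either sign) at $0\in\A_\oplus$.

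\begin{maincorollary}\label{B}
The semigroup $G^+=\{g\in G\mid 0\leq g0 \text{ in }\II_\oplus\}$ decomposes as
\[G^+=\coprod_{w\in W\ltimes Y,\ w0\in\TT}G^+\cap V\tilde w\,\mathcal{I}.\]
\end{maincorollary}

Now let $k=\F_q$, and let $\lambda,\mu\in Y$ be dominant. The \emph{Cartan cell} $\Gr^\lambda\subseteq\II_\oplus$ is the orbit of $\lambda$ under the stabiliser of $0$. The orbit $V\mu$ plays the role of the transversal slice at $\mu$. Let $P_\lambda(t)$ be the Hall--Littlewood function of Macdonald's formula, see \eqref{HL} below.

\begin{maintheorem}\label{C}
The set $\Gr^\lambda\cap V\mu$ is finite. Its cardinality is $R_{\mu\lambda}(q)$, where $R_{\mu\lambda}\in\Z[t]$ does not depend on $q$ and is determined by
\[P_\lambda(t^{-1})=\sum_\mu t^{-\htt(\lambda-\mu)}R_{\mu\lambda}(t)\,P_\mu(t).\]
\end{maintheorem}

As far as we know, this formula is new even in affine type. It yields the spherical case of the theory proposed in \cite{Mut19}. In finite type, the last assertion below is due to Lusztig \cite{Lus83} and Kato \cite{Kat82}.

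\begin{maincorollary}\label{D}
One has $\sum_\mu t^{2\htt(\mu-\nu)}R_{\nu\mu}(t^{-1})R_{\mu\lambda}(t)=\delta_{\nu\lambda}$. There is a unique family of polynomials $K_{\mu\lambda}$, with $K_{\lambda\lambda}=1$ and $K_{\mu\lambda}\in t\Z[t]$ for $\mu\neq\lambda$, such that
\[K_{\nu\lambda}(t)=\sum_\mu t^{-\htt(\mu-\nu)}R_{\nu\mu}(t)K_{\mu\lambda}(t^{-1}).\]
Here $\mu$ and $\nu$ run over the dominant elements obtained from $\lambda$ by subtracting simple coroots. The series $\sum_\mu K_{\mu\lambda}(t)P_\mu(t)$ is the Weyl--Kac character of highest weight $\lambda$ for the dual root datum.
\end{maincorollary}

We make no claim about an inversion formula at the Iwahori level.

We now outline the method. Its local step resembles the work of Corveleyn \cite{Cor26} on Kac--Moody groups over local rings. There, a Birkhoff decomposition is obtained by reading off relative positions over the residue field \cite[Theorem 3.3]{Cor26}. The chambers are then filtered by their position and moved one panel at a time \cite[\S4.2]{Cor26}, following Devillers and M\"uhlherr. For the valuation ring of $\K$ at $\varpi=0$, that decomposition corresponds to the cells of Corollary \ref{B} with $w0=0$.

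We apply a similar procedure over the residue field at each point of a segment from $x_1$ to $x_1'$, and thereby fold the segment into the apartment piece by piece. The local step is also found in \cite{BHR}, and the folded paths are of the kind introduced in \cite{Mut19}. The difficulty is that the walls of $\A$ are in general dense, so that the folds might accumulate. To exclude this, we first bound the folded path by means of highest weight vectors, a classical device which is used for loop groups in \cite{BGKP}. We then show that near an accumulation point all the folding would take place in a single maximal unipotent subgroup, where it is known to stop. For Theorem \ref{C}, we count pairs consisting of a point of $\Gr^\lambda$ and a Borel subgroup of $G$ in two ways. There are in general infinitely many such pairs, but their number converges $p$-adically.

Section \ref{sec prelim} collects the facts we need on masures and highest weight modules. Theorem \ref{A} and Corollary \ref{B} are proved in Section \ref{sec birkhoff}. In Section \ref{sec flags} we count Borel subgroups of a given degree, and in Section \ref{sec count} we prove Theorem \ref{C} and Corollary \ref{D}.

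\section{Preliminaries}\label{sec prelim}

\subsection{The Tits cone}

We refer to \cite[Chapters 3 and 4]{Kac90}. Fix a generalised Cartan matrix indexed by a finite set $I$. As usual in the theory of masures, we realise it by dual lattices $X,Y$ and linearly independent families $(\alpha_i)_{i\in I}$ in $X$ and $(\alpha_i^\vee)_{i\in I}$ in $Y$. Let $W=\langle s_i\mid i\in I\rangle$ be the Weyl group and $\Phi=\Phi^+\sqcup\Phi^-$ the set of real roots. Let $C\subseteq\A=Y\otimes\R$ be the open fundamental chamber. The Tits cone $\TT=W\ov C$ is convex. For $z\in\TT$, we write $z^+$ for the unique element of $Wz\cap\ov C$.

Let $X^+\subseteq X$ be the set of dominant weights, and $Q^\vee_+=\sum_i\Z_{\geq0}\alpha_i^\vee$. Fix a linear form $\htt$ on $\A$ with $\htt(\alpha_i^\vee)=1$ for all $i$. We write $\mu\preceq\lambda$ if $\lambda-\mu\in\sum_i\R_{\geq0}\alpha_i^\vee$, or equivalently if $\Lambda(\mu)\leq\Lambda(\lambda)$ for all $\Lambda\in X^+$. Thus $z\preceq z^+$ for $z\in\TT$.

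Only finitely many positive roots are negative at a given point of $\TT$. Hence a segment in $\TT$ can be cut into finitely many pieces, each lying in a closed chamber. The stabiliser of $z\in\ov C$ is generated by the $s_i$ with $\alpha_i(z)=0$.

For $J\subseteq I$, let $J_f$ be the union of the components of $J$ of finite type, and put $J_\infty=J\setminus J_f$. Then $W_J=W_{J_f}\times W_{J_\infty}$. Choose $\Lambda_J\in X^+$ such that $\Lambda_J(\alpha_i^\vee)=0$ exactly when $i\in J$. By \cite[Theorem 4.3]{Kac90}, there is a linear form
\begin{equation}\label{delta}
\delta_J=\sum_{i\in J_\infty}m_i\alpha_i,\qquad m_i>0,\qquad \delta_J(\alpha_j^\vee)\leq0\ \text{ for all } j\in I.
\end{equation}
For $z\in\TT$ we have $\delta_J(z)\geq\delta_J(z^+)\geq0$.

\begin{lemma}\label{finite directions}
Let $\lambda\in\ov C$, $J\subseteq I$ and $c\in\R$. The following set is finite:
\[E=\{\mu\in W\lambda\mid \Lambda_J(\mu)\geq c,\ \alpha_i(\mu)=0\text{ for all }i\in J_\infty\}.\]
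\end{lemma}

\begin{proof}
Write $\mu\in E$ as $s_{j_n}\cdots s_{j_1}\lambda=\lambda-\sum_jc_j\alpha_j^\vee$, with $n$ minimal. The $m$-th reflection subtracts $\beta_m(\lambda)\alpha_{j_m}^\vee$, where $\beta_m\in\Phi^+$ and $\beta_m(\lambda)\neq0$. Such a value $\beta_m(\lambda)$ is at least the smallest non-zero $\alpha_i(\lambda)$. It therefore suffices to bound the $c_j\geq0$. For $j\notin J$, they are bounded because $\Lambda_J(\mu)\geq c$.

All terms of the sum $0=\delta_J(\mu)=\delta_J(\lambda)+\sum_jc_j(-\delta_J(\alpha_j^\vee))$ are non-negative. Hence $\alpha_i(\lambda)=0$ for $i\in J_\infty$, and no $j_m$ outside $J_\infty$ is adjacent to $J_\infty$. The first reflection with $j_m\in J_\infty$ would then act trivially, so there is none. Thus $c_j=0$ for $j\in J_\infty$.

Finally, write $\mu=\mu_0-\beta$ with $\beta=\sum_{j\in J_f}c_j\alpha_j^\vee$, so that $\mu_0$ stays in a bounded set. If $w_0$ is the longest element of $W_{J_f}$, then $\htt(w_0\mu_0)+\htt(\beta)=\htt(w_0\mu)\leq\htt(\lambda)$. This bounds $\beta$.
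\end{proof}

\subsection{The masure}

Let $G=\mfG(\K)$ be the minimal Kac--Moody group \cite[Chapter 7]{Mar18}. We write $x_\alpha$ for its root homomorphisms, $T$ for the torus, $U=\langle x_\alpha(\K)\mid\alpha\in\Phi^+\rangle$, $B=TU$ and $N=\langle T,\tilde s_i\mid i\in I\rangle$. Let $\omega$ be the valuation at $\varpi=0$, and $\II=\II_\oplus$ the associated masure. Everything we say about $\II$ applies to $\II_\ominus$, with $\varpi$ replaced by $\varpi^{-1}$.

The group $G$ acts on $\II$, which is the union of the \emph{apartments} $g\A$. An \emph{affine root} is a function $a=\alpha+n$ on $\A$, with $\alpha\in\Phi$ and $n\in\Z$. We put $\vec a=\alpha$ and $U_a=x_\alpha(k\varpi^n)$. An \emph{increasing segment of shape} $\lambda\in\ov C$ is a map $[0,1]\to\II$ of the form $r\mapsto g(z+r\lambda)$. Thus $x\leq x'$ means that some increasing segment goes from $x$ to $x'$. A \emph{positive} (resp.\ \emph{negative}) \emph{local chamber} is a $G$-translate of the germ at a point $z\in\A$ of $z+C$ (resp.\ $z-C$).

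We use the following properties. They are proved in \cite[\S\S3--4]{GR08}, \cite[\S5]{Rou11} and \cite{Rou16}; for the general form of (M2), see \cite{Heb22}.

\begin{enumerate}[(M1)]
\item The stabiliser of $\A$ is $N$, which acts through $W\ltimes Y$. An element $\tau\in T$ translates by the vector $\nu$ with $\chi(\nu)=-\omega(\chi(\tau))$ for all $\chi\in X$. The element $x_\alpha(c)$ fixes every $z\in\A$ with $\alpha(z)+\omega(c)\geq0$.
\item For $g\in G$, the set $\A\cap g^{-1}\A$ is closed and convex, and $g$ agrees on it with an element of $N$.
\item The $U$-orbit of a point $x\in\II$ meets $\A$ in a single point $\rho(x)$. An increasing segment can be cut into finitely many closed pieces, each lying in some $u\A$ with $u\in U$.
\item The local chambers of a given sign at $z\in\A$ form a building of type $W$, in which those contained in $\A$ form an apartment. Consider a panel of this apartment, supported by $z+\ker\alpha$. If $\alpha(z)\notin\Z$, it lies in only two chambers. If $a=\alpha-\alpha(z)$ is an affine root, then $U_a$ is transitive on the chambers containing the panel, other than the one in $\A$ on the side $a>0$.
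\end{enumerate}
By (M2) and (M3), if $\gamma$ is an increasing segment, then $\rho\circ\gamma$ is continuous and piecewise affine, with finitely many pieces.

\subsection{Highest weight modules}

For $\Lambda\in X^+$, let $L=\bigoplus_\chi L_\chi$ be obtained by extending scalars to $k$ in the standard $\Z$-form of the irreducible module of highest weight $\Lambda$. Let $v_\Lambda$ be its highest weight vector. The group $G$ acts on $L\otimes\K$, see \cite[Chapter 7]{Mar18}. Here $T$ acts through the weights, $\tilde s_iL_\chi=L_{s_i\chi}$, and $x_\alpha(c)$ acts as a locally finite sum $\sum_{m\geq0}c^me_\alpha^{(m)}$, where $e^{(0)}_\alpha=1$ and $e_\alpha^{(m)}L_\chi\subseteq L_{\chi+m\alpha}$.

For $v\in L\otimes\K$, let $\omega(v)$ be the least valuation of a coordinate of $v$ in a basis of $L$. For $z\in\A$, put
\[\omega_z(v)=\min_\chi\big(\omega(v_\chi)+\chi(z)\big).\]
Then $\omega_{nz}(nv)=\omega_z(v)$ for $n\in N$. Moreover, $\omega_z$ is invariant under the group $G_{(z)}$ generated by the $x_\alpha(c)$ with $\alpha(z)+\omega(c)\geq0$.

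\begin{lemma}\label{norm}
For $z\in\A$ we have $G=UNG_{(z)}$. For $g\in G$ and $\Lambda\in X^+$,
\[\Lambda(\rho(gz))=\omega_z(g^{-1}v_\Lambda).\]
\end{lemma}

\begin{proof}
The first claim is the Iwasawa decomposition \cite{GR08}; we recall the argument. The set $UNG_{(z)}$ is stable under left multiplication by $B$, and $\tilde s_iU\subseteq Ux_{-\alpha_i}(\K)\tilde s_i$. So it suffices to show that it contains $x_{-\alpha_i}(c)n$ for $c\in\K^\times$ and $n\in N$. One of the elements $x_{-\alpha_i}(c)$ and $x_{\alpha_i}(c^{-1})$ lies in $G_{(nz)}=nG_{(z)}n^{-1}$. As $x_{-\alpha_i}(c)\in UNx_{\alpha_i}(\pm c^{-1})$, the claim follows.

Now write $g=unh$ accordingly. Then $\rho(gz)=nz$, and $\omega_z(g^{-1}v_\Lambda)=\omega_{nz}(v_\Lambda)=\Lambda(nz)$.
\end{proof}

\section{Birkhoff decomposition of the twin masure}\label{sec birkhoff}

Fix a point $y\in\A$. Let $\Psi_y$ be the set of affine roots $a$ such that $a(y)<0$, or $a(y)=0$ and $\vec a\in\Phi^+$. Put
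\[V_y=\langle U_a\mid a\in\Psi_y\rangle\leqslant\Gtw,\]
so that $V=V_0$. For $z\in y+\TT$, let $D(z)=wC$, where $w$ is the shortest element with $z-y\in w\ov C$. A root $\alpha$ is positive on $D(z)$ if and only if $\alpha(z-y)>0$, or $\alpha(z-y)=0$ and $\alpha\in\Phi^+$. Hence, for an affine root $a$ with $a(z)=0$,
\begin{equation}\label{local positive}
a\in\Psi_y\iff\vec a\text{ is positive on }D(z).
\end{equation}

\subsection{Folding at a point}

We begin with the decomposition over the residue field.

\begin{lemma}\label{local}
Let $z\in\A$.
\begin{enumerate}[(a)]
\item Let $\Sigma$ be a set of affine roots vanishing at $z$, which contains $a$ or $-a$ for every affine root $a$ vanishing at $z$. Then each local chamber at $z$ is mapped into $\A$ by an element of $\langle U_a\mid a\in\Sigma\rangle$.
\item Let $D=wC$ with $w\in W$, and let $\gamma$ be an increasing segment of shape $\lambda$ starting at $z$. Then $\gamma(r)=g(z+r\mu)$ for small $r\geq0$, where $\mu\in W\lambda$ and $g$ is a product of elements of groups $U_a$ with
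\[a(z)=0,\qquad \vec a\text{ positive on }D,\qquad \vec a(\mu)<0.\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take a shortest gallery $D_0,\dots,D_m$ from a local chamber in $\A$ to the given one, and suppose $m>0$. By (M4), the panel between $D_0$ and $D_1$ lies in the wall of an affine root $a$, and each of $U_a$ and $U_{-a}$ contains an element mapping $D_1$ into $\A$. We conclude by induction on $m$.

(b) Let $D_0$ be the germ of $z+D$. Take a shortest gallery $D_0,\dots,D_m$ such that the closure of $D_m$ contains the germ of $\gamma$. Its type is reduced. Suppose that $D_0,\dots,D_{j-1}$ lie in $\A$ and that $D_j$ does not. Then $D_0,\dots,D_{j-1}$ all lie on the same side, say $a>0$, of the wall supporting the panel between $D_{j-1}$ and $D_j$. By (M4), an element of $U_a$ fixes them and maps $D_j$ into $\A$.

Repeating this, we move the whole gallery into $\A$. By (M2), the germ of $\gamma$ then lies in $\A$ too, and has velocity $\mu\in W\lambda$. The roots we used correspond to walls crossed by a shortest gallery from $D$ to a closed chamber containing $\mu$. Such walls strictly separate $D$ from $\mu$.
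\end{proof}

\begin{lemma}\label{bound}
For $u\in V_y$ and $z\in\A$ we have $\rho(uz)\preceq z$. In particular, a $V_y$-orbit meets $\A$ in at most one point.
\end{lemma}

\begin{proof}
The space $L\otimes k[\varpi^{\pm1}]$ is graded by $X\times\Z$. An element of $U_{\alpha+n}$ acts as the identity plus operators whose degrees are positive multiples of $(\alpha,n)$. No non-empty sum of elements of $\Psi_y$ is zero. Hence the component of degree $(\Lambda,0)$ of $u^{-1}v_\Lambda$ is $v_\Lambda$. By Lemma \ref{norm}, $\Lambda(\rho(uz))\leq\Lambda(z)$ for all $\Lambda\in X^+$. If $uz\in\A$, we get $uz\preceq z$, and by symmetry $z\preceq uz$.
\end{proof}

\subsection{Folding a segment}

The next result is the core of the paper.

\begin{theorem}\label{segment}
Let $\gamma$ be an increasing segment with $\gamma(0)\in y+\TT$. Then $\gamma$ can be cut into finitely many closed pieces, each contained in $u(y+\TT)$ for some $u\in V_y$.
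\end{theorem}

\begin{proof}
Let $\lambda$ be the shape of $\gamma$. Put $r_0=0$, $u_0=1$ and $z_0=\gamma(0)$. Suppose that we have constructed $r_n<1$, $u_n\in V_y$ and $z_n\in y+\TT$ with $\gamma(r_n)=u_nz_n$. We apply Lemma \ref{local}(b) at $z_n$, with $D=D(z_n)$, to the remaining part of $u_n^{-1}\gamma$. This gives a velocity $\mu_n\in W\lambda$ and an element $g_n\in\langle U_a\mid a\in\Sigma_n\rangle$, where
\[\Sigma_n=\{a\mid a(z_n)=0,\ \vec a\text{ positive on }D(z_n),\ \vec a(\mu_n)<0\}.\]
By \eqref{local positive} we have $\Sigma_n\subseteq\Psi_y$, so that $u_{n+1}:=u_ng_n\in V_y$. By (M2), there is a largest $r_{n+1}\in(r_n,1]$ with $\gamma([r_n,r_{n+1}])\subseteq u_{n+1}\A$. On this interval,
\[\gamma(r)=u_{n+1}\pi(r),\qquad\text{where }\pi(r):=z_n+(r-r_n)\mu_n\in y+\TT.\]
We put $z_{n+1}=\pi(r_{n+1})$.

We have to show that $r_n=1$ for some $n$. Suppose not, and let $r_\infty=\lim r_n$. Then $\pi$ is a continuous path defined on $[0,r_\infty)$. For $n\geq1$, the maximality of $r_n$ forces $g_n\neq1$, and hence $\Sigma_n\neq\emptyset$.

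\smallskip
\emph{Step 1: the path $\theta(r):=(\pi(r)-y)^+$ converges as $r\to r_\infty$.} Each interval $[r_n,r_{n+1}]$ can be cut into finitely many pieces on which $\pi-y=w\theta$ with $w\in W$ constant. So $\theta$ is continuous, and piecewise affine on compact intervals, with velocities in $W\lambda$. Consequently
\[\theta(r)=\theta(0)+r\lambda-\sum_{i\in I}c_i(r)\alpha_i^\vee,\]
where the functions $c_i\geq0$ are non-decreasing. Lemma \ref{bound} gives
\[\theta(r)\succeq\pi(r)-y\succeq\rho(\gamma(r))-y,\]
and $\rho\circ\gamma$ is bounded. Applying $\htt$, we see that the $c_i$ are bounded. Thus $\theta(r)$ tends to some $\theta_\infty\in\ov C$.

\smallskip
\emph{Step 2: the path $\pi$ converges.} Let $J=\{i\mid\alpha_i(\theta_\infty)=0\}$. The form $\delta_J$ of \eqref{delta} is non-negative on $\TT$. Hence $\delta_J\circ\theta$ is non-negative and non-decreasing. Its limit is $0$, so it vanishes identically. As $\theta(r)$ is dominant, we get
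\begin{equation}\label{infinite part}
\alpha_i(\theta(r))=0\qquad\text{for all }r<r_\infty\text{ and all }i\in J_\infty.
\end{equation}

Choose $m$ such that $\alpha_i(\theta(r))>0$ for all $r\geq r_m$ and $i\notin J$. For such $r$, the stabiliser of $\theta(r)$ is contained in $W_J$, and it contains $W_{J_\infty}$ by \eqref{infinite part}. It follows, piece by piece, that all elements $w$ with $\pi(r)-y=w\theta(r)$ for some $r\geq r_m$ lie in a single coset $w_1W_J$. We take for $w_1$ the shortest element of this coset. Then, for $r\geq r_m$,
\begin{equation}\label{coset}
\pi(r)-y\in w_1W_{J_f}\theta(r)\qquad\text{and}\qquad D(\pi(r))\in\{w_1wC\mid w\in W_{J_f}\}.
\end{equation}
The group $W_{J_f}$ is finite and fixes $\theta_\infty$. So $\pi(r)$ tends to $z_\infty:=y+w_1\theta_\infty$, and $D(z_\infty)=w_1C$.

\smallskip
\emph{Step 3: the velocities $\mu_n$ take finitely many values.} Consider the increasing segment $\gamma_m=\tilde w_1^{-1}u_m^{-1}\gamma$. For $n\geq m$ and $r\in[r_n,r_{n+1}]$,
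\begin{equation}\label{gamma m}
\gamma_m(r)=\tilde w_1^{-1}g_m\cdots g_n\pi(r).
\end{equation}
Let $\Lambda=\Lambda_J$. The vector $\tilde w_1v_\Lambda$ has weight $w_1w\Lambda$ for every $w\in W_J$. It is therefore fixed by $x_\alpha(\K)$ whenever $\alpha$ is positive on one of the chambers $w_1wC$. By \eqref{coset}, it is fixed by $g_n$ for all $n\geq m$. Lemma \ref{norm} and \eqref{gamma m} now give
\[\Lambda(\rho(\gamma_m(r)))=\omega_{\pi(r)}(\tilde w_1v_\Lambda)=\Lambda(w_1^{-1}\pi(r)).\]
The left-hand side has finitely many affine pieces, so the numbers $\Lambda(w_1^{-1}\mu_n)$ are bounded. By \eqref{infinite part} and \eqref{coset}, we also have $\alpha_i(w_1^{-1}\mu_n)=0$ for $i\in J_\infty$ and $n\geq m$. The claim follows from Lemma \ref{finite directions}.

\smallskip
\emph{Step 4: conclusion.} There are finitely many pairs $(D(z_n),\mu_n)$. For each of them, only finitely many roots are positive on $D(z_n)$ and negative on $\mu_n$. Since the $z_n$ are bounded, the set $\bigcup_n\Sigma_n$ is finite. After increasing $m$, we may thus assume that each $a\in\bigcup_{n\geq m}\Sigma_n$ belongs to infinitely many $\Sigma_n$. Such an $a$ vanishes at $z_\infty$. As it lies in $\Psi_y$, its linear part is positive on $D(z_\infty)=w_1C$ by \eqref{local positive}.

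Hence $g_n\in\tilde w_1U\tilde w_1^{-1}$ for $n\geq m$, and \eqref{gamma m} shows that $w_1^{-1}\pi=\rho\circ\gamma_m$ on $[r_m,r_\infty)$. So $\pi$ is affine near $r_\infty$, that is, $z_\infty=z_n+(r_\infty-r_n)\mu_n$ for large $n$. For such an $n$, pick $a\in\Sigma_n$. Then
\[0=a(z_\infty)-a(z_n)=(r_\infty-r_n)\,\vec a(\mu_n)<0,\]
a contradiction.
\end{proof}

\subsection{Twin apartments and double cosets}

\begin{proof}[Proof of Theorem \ref{A}]
We may assume that $x_1\in\A_\oplus$, $x_2\in\A_\ominus$ and $x_1+x_2\in\TT$. By (M1) for $\II_\ominus$, the group $U_a$ fixes $z\in\A_\ominus$ whenever $a(-z)\leq0$. So for $y=-x_2$, the group $V_y$ fixes $x_2$. By Theorem \ref{segment}, $x_1'\in V_y(y+\TT)$, and hence $(x_1',x_2)$ is positive. Exchanging $\varpi$ and $\varpi^{-1}$, the same argument shows that $(x_1',x_2')$ is positive.

We may now assume that $x_1'\in\A_\oplus$ and $x_2'\in\A_\ominus$. Let $C_1$ and $C_2$ be local chambers at these points. For every affine root $a$, one of $U_a$ and $U_{-a}$ fixes $x_2'$. By Lemma \ref{local}(a), an element of $\Gtw$ fixing $x_1'$ and $x_2'$ maps $C_1$ into $\A_\oplus$. Once $C_1\subseteq\A_\oplus$, one of $U_a$ and $U_{-a}$ fixes $C_1$, for every $a$. By Lemma \ref{local}(a) in $\II_\ominus$, an element of $\Gtw$ fixing $C_1$ maps $C_2$ into $\A_\ominus$.

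The statement for $-\TT$ follows by replacing the simple roots and coroots by their opposites.
\end{proof}

\begin{proof}[Proof of Corollary \ref{B}]
Let $C_0$ be the local chamber with stabiliser $\mathcal{I}$, and let $g\in G^+$. By Theorem \ref{segment} and Lemma \ref{local}(a), there is $u\in V$ such that $u^{-1}gC_0$ lies in $\A$ and is based at a point of $\TT$. By (M2) it equals $wC_0$ for some $w\in W\ltimes Y$, so that $g\in V\tilde w\mathcal{I}$. By Lemma \ref{bound}, distinct local chambers of $\A$ lie in distinct $V$-orbits. Since $W\ltimes Y$ acts freely on these chambers, $w$ is unique.
\end{proof}

\section{Borel subgroups of given degree}\label{sec flags}

From now on $k=\F_q$, of characteristic $p$. We write $G_k$, $B_k$ and $U_k$ for the groups over $k$ corresponding to $G$, $B$ and $U$.

\subsection{Reduction at infinity}

Let $G_\infty=\langle U_a\mid a(0)\leq0\rangle$. This group contains $V$ and the $\tilde s_i$, and it preserves $L\otimes k[\varpi^{-1}]$. By functoriality of the minimal Kac--Moody group \cite[\S8.8]{Mar18}, reduction modulo $\varpi^{-1}$ gives a homomorphism $G_\infty\to G_k$, $g\mapsto\bar g$. It maps $V$ onto $U_k$, and the constant term of $gv_\Lambda$ is $\bar gv_\Lambda$.

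For dominant $\mu\in Y$, let $W_\mu$ be its stabiliser in $W$, and $Q_\mu=B_kW_\mu B_k$.

\begin{lemma}\label{phi}
For dominant $\mu\in Y$, the orbits $G_\infty\mu$ are pairwise disjoint, and they cover each $\Gr^\lambda$. The map $\phi\colon G_\infty\mu\to G_k/Q_\mu$, $g\mu\mapsto\bar gQ_\mu$, is well defined, and
\[\Gr^\lambda\cap\phi^{-1}(Q_\mu)=\Gr^\lambda\cap V\mu.\]
\end{lemma}

\begin{proof}
Suppose that $g\mu=\mu'$, with $\mu,\mu'$ dominant and $g\in G_\infty$. Let $\bar g\in B_k\tilde wB_k$. The weight $w\Lambda$ occurs in $\bar gv_\Lambda$, so Lemma \ref{norm} gives
\[\Lambda(\mu)=\omega_{\mu'}(gv_\Lambda)\leq\Lambda(w^{-1}\mu')\leq\Lambda(\mu')\qquad\text{for all }\Lambda\in X^+.\]
By symmetry these are equalities. Hence $\mu=\mu'$ and $w\in W_\mu$. So the orbits are disjoint and $\phi$ is well defined.

By Theorem \ref{segment} and (M2), each $x\in\Gr^\lambda$ can be written $u\tilde w\mu$, with $u\in V$, $w\in W$ and $\mu\in Y$ dominant. Then $\phi(x)=\bar u\tilde wQ_\mu$, and this equals $Q_\mu$ exactly when $w\in W_\mu$.
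\end{proof}

Let $\FF=G/B$. As $k[\varpi^{-1}]$ is Euclidean, each minimal parabolic subgroup $B\cup B\tilde s_iB$ is contained in $G_\infty B$. Hence $G_\infty B$ is stable under right multiplication by these subgroups, and $G=G_\infty B$. For $f=gB$ with $g\in G_\infty$, and for $x\in G0\subseteq\II$, we define
\[f(\infty)=\bar gB_k\in G_k/B_k,\qquad \deg(x,f)=\rho(g^{-1}x)\in Y.\]
An element of $G_\infty\cap B$ multiplies each $v_\Lambda$ by a scalar in $k^\times$, so both are independent of the choice of $g$. Clearly $\deg(hx,hf)=\deg(x,f)$ for $h\in G_\infty$. For dominant $\mu\in Y$ and $\kappa\in Y$, put
\[\FF_{\mu,\kappa}=\{f\in\FF\mid\deg(\mu,f)=\kappa\}.\]
This set is stable under $U_k$, since $U_k$ fixes $\mu$.

\subsection{Counting in a Bruhat cell}

We work with formal series $\sum_\nu a_\nu e^\nu$ supported in finitely many translates of $-Q^\vee_+$ in $Y$. For $w\in W$, let
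\[c_w(t)=\prod_{\alpha\in\Phi^+,\ w^{-1}\alpha\in\Phi^-}\frac{t-e^{-\alpha^\vee}}{1-te^{-\alpha^\vee}}.\]
The next lemma is the classical computation of the constant term of an Eisenstein series, compare \cite{Har74}. It only involves finite-dimensional unipotent groups.

\begin{lemma}\label{cell}
For dominant $\mu\in Y$ and $w\in W$,
\[\sum_{f\in U\tilde wB/B}q^{\htt(\deg(\mu,f)-\mu)}e^{\deg(\mu,f)}=c_{w^{-1}}(q)\,e^{w^{-1}\mu}.\]
In particular, $\FF_{\mu,\kappa}$ meets each cell $U\tilde wB/B$ in a finite set, and is empty unless $\kappa\in\mu-Q^\vee_+$.
\end{lemma}

\begin{proof}
For a place $\pp$ of $\K$ of degree $d_\pp$, let $\K_\pp$ be the completion, $\omega_\pp$ its normalised valuation and $\OO_\pp$ its valuation ring. We give $\OO_\pp$ volume $1$. By the Iwasawa decomposition over $\K_\pp$, there is a map $h_\pp\colon\mfG(\K_\pp)\to Y$ with $\Lambda(h_\pp(g))=\omega_\pp(gv_\Lambda)$ for all $\Lambda\in X^+$. Put
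\[F_\pp(g)=\big(q^{\htt(h_\pp(g))}e^{h_\pp(g)}\big)^{d_\pp}.\]
We claim that
\begin{equation}\label{rank one}
\int_{\K_\pp}F_\pp(g\,x_{\alpha_i}(c)\tilde s_i)\,dc=\frac{1-(q^{-1}e^{-\alpha_i^\vee})^{d_\pp}}{1-(e^{-\alpha_i^\vee})^{d_\pp}}\;s_i\big(F_\pp(g)\big).
\end{equation}
For $g=1$, this follows from $h_\pp(x_{\alpha_i}(c)\tilde s_i)=\min(0,\omega_\pp(c))\alpha_i^\vee$. In general, the Iwasawa decomposition reduces us to $g=u\tau$, with $u$ in the positive unipotent subgroup and $\tau$ in the torus. The factor $u$ only translates the variable $c$. The factor $\tau$ adds $s_ih_\pp(\tau)$ to $h_\pp$, and it rescales $c$, which multiplies the integral by $q^{d_\pp\alpha_i(h_\pp(\tau))}$. As $\htt(s_i\nu)+\alpha_i(\nu)=\htt(\nu)$, we obtain \eqref{rank one}.

Let $U_w$ be the unipotent group of dimension $\ell(w)$ with roots $\Phi^+\cap w\Phi^-$. The map $u\mapsto u\tilde wB$ is a bijection from $U_w(\K)$ to the cell. Let $\mathbf{A}$ be the ring of adeles of $\K$. Put $\tau_\pp=\mu(\varpi)\in T$ at the place $\varpi=0$, and $\tau_\pp=1$ at the other places. For $u\in U_w(\mathbf{A})$, let $F(u)=\prod_\pp F_\pp(\tau_\pp u_\pp\tilde w)$.

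The function $g\mapsto\sum_\pp d_\pp h_\pp(\tau_\pp g)$ on $G$ is right $B$-invariant by the product formula. On $G_\infty$ it equals $\rho(g^{-1}\mu)$, by Lemma \ref{norm}. Hence it equals $\deg(\mu,gB)$, and the sum to be computed is $q^{-\htt(\mu)}\sum_{u\in U_w(\K)}F(u)$.

Since $\mu$ is dominant, $F$ is left invariant under $\prod_\pp U_w(\OO_\pp)$. We have $\mathbf{A}=\K+\prod_\pp\OO_\pp$ and $\K\cap\prod_\pp\OO_\pp=k$. By induction along a central series, it follows that $U_w(\mathbf{A})=\big(\prod_\pp U_w(\OO_\pp)\big)U_w(\K)$, and that the two factors meet in a group of order $q^{\ell(w)}$. Thus
\[\sum_{u\in U_w(\K)}F(u)=q^{\ell(w)}\int_{U_w(\mathbf{A})}F(u)\,du.\]
We evaluate the local integrals by applying \eqref{rank one} along a reduced expression of $w$. The zeta function of the projective line gives $\prod_\pp(1-z^{d_\pp})=(1-z)(1-qz)$. Therefore
\[\int_{U_w(\mathbf{A})}F(u)\,du=q^{\htt(\mu)}e^{w^{-1}\mu}\prod_{\alpha\in\Phi^+,\ w\alpha\in\Phi^-}\frac{1-q^{-1}e^{-\alpha^\vee}}{1-qe^{-\alpha^\vee}},\]
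and the formula follows.
\end{proof}

\subsection{A finiteness result}

\begin{lemma}\label{based}
For $\kappa\in Y$, the map $\FF_{0,\kappa}\to G_k/B_k$, $f\mapsto f(\infty)$, has finite fibres.
\end{lemma}

\begin{proof}
The groups $x_\alpha(k)$ preserve $\FF_{0,\kappa}$ and generate a group which is transitive on $G_k/B_k$. So it suffices to consider $f=gB$ with $g\in G_\infty$ and $\bar g\in B_k$. Let $g\in U\tilde wB$. By Lemma \ref{cell}, it is enough to show that $w$ lies in a finite set depending only on $\kappa$.

Fix $\xi\in Y\cap C$. For $r\geq0$, view $r\xi$ as a point of $\A_\ominus$, and put $\sigma(r)=\rho_\ominus(g^{-1}(r\xi))$, where $\rho_\ominus$ is the retraction of $\II_\ominus$. By (M2) and (M3), on each compact interval $\sigma$ consists of finitely many pieces $r\mapsto\eta+r\xi'$, with $\eta\in Y$ and $\xi'\in W\xi$. By Lemma \ref{norm},
\begin{equation}\label{concave}
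\Lambda(\sigma(r))=\min_{(\chi,j)}\big(j+r\chi(\xi)\big),
\end{equation}
where $(\chi,j)$ runs over the pairs for which $gv_\Lambda$ has a non-zero component in $L_\chi\varpi^{-j}$. Here $0\leq j\leq-\omega(gv_\Lambda)=-\Lambda(\kappa)$, and the only pair with $j=0$ is $(\Lambda,0)$.

It follows that the first piece is $r\mapsto r\xi$, and that $0\preceq\eta\preceq-\kappa$ for every piece. Suppose that $(\eta',\xi')$ changes to $(\eta'',\xi'')$ at time $r>0$. By continuity and by the concavity of \eqref{concave},
\[\eta''-\eta'=r(\xi'-\xi'')\succ0.\]
So the successive values of $\eta$ form a strictly increasing chain in a finite set which depends only on $\kappa$.

Each point of $W\xi$ is the unique maximum of some linear form on $W\xi$, so no three points of $W\xi$ are collinear. Hence $\xi''$ is determined by $\xi'$ and $\eta''-\eta'$. The last velocity $\xi_\infty$ of $\sigma$ therefore lies in a finite set. The weight $w\Lambda$ occurs in $gv_\Lambda$, so \eqref{concave} gives $\xi_\infty\preceq w^{-1}\xi\preceq\xi$. This leaves finitely many possibilities for $w^{-1}\xi\in Y$, and hence for $w$.
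\end{proof}

\section{\texorpdfstring{Spherical $R$-polynomials}{Spherical R-polynomials}}\label{sec count}

\subsection{Macdonald's formula}

For dominant $\mu\in Y$, let $W_\mu(t)=\sum_{w\in W_\mu}t^{\ell(w)}$ and $W(t)=W_0(t)$. Put
\begin{equation}\label{HL}
H_\mu(t)=\sum_{w\in W}c_w(t)e^{w\mu},\qquad P_\mu(t)=\frac{W(t)}{W_\mu(t)}\,\frac{H_\mu(t)}{H_0(t)}.
\end{equation}
The coefficient of $e^{-\beta}$ in $c_w(t)$ has $t$-adic valuation at least $\ell(w)-\htt(\beta)$. So $H_\mu$ has coefficients in $\Z[[t]]$, and its leading term is $W_\mu(t)e^\mu$. Thus $P_\mu$ is well defined, is supported in $\mu-Q^\vee_+$, and has leading term $e^\mu$.

We use the following description of the Satake transform. The finiteness and the invariance are proved in \cite{GR14}. The formula is due to \cite{BKP16} in untwisted affine type and to \cite{BGR19} in general.

\begin{proposition}\label{macdonald}
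Let $\lambda\in Y$ be dominant. The numbers $n_\lambda(\nu)=|\{x\in\Gr^\lambda\mid\rho(x)=\nu\}|$ are finite. The series $P_\lambda(t)$ is $W$-invariant, has coefficients in $\Z[t]$, and satisfies
\[P_\lambda(q^{-1})=\sum_{\nu\in Y}n_\lambda(\nu)\,q^{\htt(\nu-\lambda)}e^\nu.\]
\end{proposition}

For $g\in G$, there is $b\in B$ with $g^{-1}0=b0$. Then $g^{-1}\Gr^\lambda=b\Gr^\lambda$, and $\rho(bx)=\rho(b0)+\rho(x)$ for all $x$. Hence, for every $f\in\FF$,
\begin{equation}\label{hecke}
|\{x\in\Gr^\lambda\mid\deg(x,f)=\deg(0,f)+\nu\}|=n_\lambda(\nu).
\end{equation}

\subsection{\texorpdfstring{A $p$-adic double count}{A p-adic double count}}

Call a set $Z$ with a group action \emph{summable} if its orbits are finite and, for each $n$, all but finitely many of them have cardinality divisible by $p^n$. We then let $\#Z\in\Z_p$ be the sum of the cardinalities of the orbits. We need three elementary properties of a summable set $Z$.
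\begin{enumerate}[(i)]
\item Invariant subsets of $Z$ are summable, and $\#$ is additive over any partition of $Z$ into invariant subsets.
\item If $Z'\to Z$ is equivariant with finite fibres, then $Z'$ is summable. If all fibres have $m$ elements, then $\#Z'=m\,\#Z$.
\item The set $Z$ remains summable, with the same value of $\#Z$, under a subgroup of finite index $d$. Indeed, if $O'$ is an orbit of the subgroup inside an orbit $O$, then $|O|$ divides $d\,|O'|$.
\end{enumerate}
The $U_k$-set $G_k/B_k$ is summable, since it has one orbit of cardinality $q^{\ell(w)}$ for each $w\in W$. Power series in $t$ are evaluated at $q$ by means of the ring homomorphism $\Z[[t]]\to\Z_p$.

\begin{proof}[Proof of Theorem \ref{C}]
For $\kappa\in Y$, consider the $U_k$-set
\[Z_\kappa=\{(x,f)\in\Gr^\lambda\times\FF\mid\deg(x,f)=\kappa\}.\]
By \eqref{hecke}, it is a disjoint union of sets which map to $\FF_{0,\kappa-\nu}$ with fibres of cardinality $n_\lambda(\nu)$. Only the finitely many $\nu\in(\kappa+Q^\vee_+)\cap(\lambda-Q^\vee_+)$ contribute. By Lemma \ref{based}, the map $(x,f)\mapsto f(\infty)$ therefore has finite fibres on $Z_\kappa$. So $Z_\kappa$ and the $\FF_{0,\kappa}$ are summable, and
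\begin{equation}\label{first count}
\#Z_\kappa=\sum_\nu n_\lambda(\nu)\,\#\FF_{0,\kappa-\nu}.
\end{equation}

If $x=u\mu\in\Gr^\lambda$ with $u\in V$, then $(x,uB)$ lies in the fibre of $Z_\mu$ over $B_k$. Hence $\Gr^\lambda\cap V\mu$ is finite, and it is empty unless $\mu\in\lambda-Q^\vee_+$. Let $N_{\mu\lambda}$ be its cardinality.

Each $\FF_{\mu,\kappa}$ is summable, because $\{\mu\}\times\FF_{\mu,\kappa}$ is an invariant subset of the set $Z_\kappa$ formed with $\lambda=\mu$. We partition it by the cells $U\tilde wB/B$, which are stable under $U_k$. Lemma \ref{cell} then gives
\begin{equation}\label{eisenstein}
\sum_\kappa\#\FF_{\mu,\kappa}\;q^{\htt(\kappa-\mu)}e^\kappa=H_\mu(q).
\end{equation}

We now count $Z_\kappa$ through its first coordinate, using Lemma \ref{phi}. For dominant $\mu$, let $Z_{\kappa,\mu}$ consist of the pairs with $x\in G_\infty\mu$, and $Z^\circ_{\kappa,\mu}$ of those with $x\in V\mu$. For $x=u\mu$ with $u\in V$, the map $f\mapsto u^{-1}f$ is a bijection from $\{f\mid\deg(x,f)=\kappa\}$ to $\FF_{\mu,\kappa}$. It preserves the $U_k$-orbit of $f(\infty)$. Partitioning according to this orbit, we get
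\[\#Z^\circ_{\kappa,\mu}=N_{\mu\lambda}\,\#\FF_{\mu,\kappa}.\]

Let $w$ be the shortest element of a coset $wW_\mu$. The stabiliser of $\tilde wQ_\mu$ in $U_k$ is $U_k\cap\tilde wU_k\tilde w^{-1}$, of index $q^{\ell(w)}$. The pairs in $Z_{\kappa,\mu}$ with $\phi(x)=\tilde wQ_\mu$ form the set $\tilde wZ^\circ_{\kappa,\mu}$. So the $U_k$-orbits of pairs with $\phi(x)\in U_k\tilde wQ_\mu/Q_\mu$ correspond to the orbits of $U_k\cap\tilde w^{-1}U_k\tilde w$ on $Z^\circ_{\kappa,\mu}$, and are $q^{\ell(w)}$ times as large. The latter subgroup has finite index in $U_k$. Using (iii) and summing over $w$ and $\mu$, we obtain
\begin{equation}\label{second count}
\#Z_\kappa=\sum_\mu\frac{W(q)}{W_\mu(q)}\,N_{\mu\lambda}\,\#\FF_{\mu,\kappa}.
\end{equation}

Multiply \eqref{first count} and \eqref{second count} by $q^{\htt(\kappa-\lambda)}e^\kappa$, and sum over $\kappa\in\lambda-Q^\vee_+$. By \eqref{eisenstein} and Proposition \ref{macdonald},
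\[P_\lambda(q^{-1})H_0(q)=\sum_\mu q^{-\htt(\lambda-\mu)}N_{\mu\lambda}\frac{W(q)}{W_\mu(q)}H_\mu(q),\]
an identity of series with coefficients in $\mathbb{Q}_p$. The leading coefficient $W(q)$ of $H_0(q)$ is a $p$-adic unit. Dividing by $H_0(q)$, we find
\begin{equation}\label{result}
P_\lambda(q^{-1})=\sum_\mu q^{-\htt(\lambda-\mu)}N_{\mu\lambda}P_\mu(q).
\end{equation}

A $W$-invariant series supported in $\lambda-Q^\vee_+$ is determined by its dominant terms. By unitriangularity, it is a unique, possibly infinite, linear combination of the $P_\mu(t)$ with $\mu\in\lambda-Q^\vee_+$. So the identity in the theorem defines Laurent polynomials $R_{\mu\lambda}\in\Z[t^{\pm1}]$, and \eqref{result} shows that $R_{\mu\lambda}(q)=N_{\mu\lambda}$ for every prime power $q$. Finally, an element of $\Z[t^{\pm1}]$ which takes integer values at all primes lies in $\Z[t]$.
\end{proof}

\begin{example}
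Consider affine $\mathrm{SL}_2$, with $I=\{0,1\}$, and put $z_i=e^{-\alpha_i^\vee}$. Modulo $z_0^2$ and $z_1^2$, one computes $H_0(t)/W(t)\equiv1-(1-t)(z_0+z_1)$. If $\alpha_0(\lambda)$ and $\alpha_1(\lambda)$ are at least $4$, Theorem \ref{C} gives
\[R_{\lambda-\alpha_i^\vee,\lambda}(q)=q^2-1,\qquad R_{\lambda-\alpha_0^\vee-\alpha_1^\vee,\lambda}(q)=2(q-1)(q^2-1).\]
So, unlike in finite type, $R_{\mu\lambda}$ need not be monic of degree $2\htt(\lambda-\mu)$.
\end{example}

\subsection{The Kazhdan--Lusztig basis}

\begin{proof}[Proof of Corollary \ref{D}]
Replacing $t$ by $t^{-1}$ in Theorem \ref{C} gives
\[P_\mu(t)=\sum_\nu t^{\htt(\mu-\nu)}R_{\nu\mu}(t^{-1})P_\nu(t^{-1}).\]
We substitute this into the expansion of $P_\lambda(t^{-1})$, compare the coefficients of $P_\nu(t^{-1})$, and multiply by $t^{\htt(\lambda-\nu)}$. This is the inversion formula.

Let $\varrho$ be a coweight with $\alpha_i(\varrho)=1$ for all $i$. Then $c_w(0)=(-1)^{\ell(w)}e^{w\varrho-\varrho}$, so that
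\[P_\lambda(0)=\frac{\sum_w(-1)^{\ell(w)}e^{w(\lambda+\varrho)-\varrho}}{\sum_w(-1)^{\ell(w)}e^{w\varrho-\varrho}}\]
is the Weyl--Kac character. Define $K_{\mu\lambda}\in\Z[t]$ by $P_\lambda(0)=\sum_\mu K_{\mu\lambda}(t)P_\mu(t)$. Comparing leading terms gives $K_{\lambda\lambda}=1$, and setting $t=0$ gives $K_{\mu\lambda}\in t\Z[t]$ for $\mu\neq\lambda$. Since $P_\lambda(0)$ does not involve $t$, it also equals $\sum_\mu K_{\mu\lambda}(t^{-1})P_\mu(t^{-1})$. Expanding this by Theorem \ref{C} yields the stated relation.

For $\nu\neq\lambda$, that relation expresses $K_{\nu\lambda}(t)-K_{\nu\lambda}(t^{-1})$ in terms of the $K_{\mu\lambda}$ with $\mu\succ\nu$. An element of $t\Z[t]$ is determined by this difference, so uniqueness follows by induction on $\htt(\lambda-\nu)$.
\end{proof}

\end{document}
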